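\documentclass{amsart}

\usepackage{amsmath, amsthm, mathtools, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{\textbf{Theorem A}}
\newtheorem*{thmB}{\textbf{Theorem B}}
\newtheorem*{thmC}{\textbf{Theorem C}}
\newtheorem*{corD}{\textbf{Corollary D}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\Csref}[1]{{Construction~\ref{#1}}}
\newcommand{\Lref}[1]{{Lemma~\ref{#1}}}
\newcommand{\Pref}[1]{{Proposition~\ref{#1}}}
\newcommand{\Sref}[1]{{Section~\ref{#1}}}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\ind}[1]{\boldsymbol{1}_{#1}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
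\newcommand{\rL}{\mathsf{L}}
\newcommand{\rR}{\mathsf{R}}
\newcommand{\rN}{\mathsf{N}}
\newcommand{\rX}{\mathsf{X}}
\newcommand{\rK}{\mathsf{K}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\nn}{\mathsf{n}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\code}{code}

\title{A finitely presented semigroup with universal speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a single finitely presented semigroup on which every nondecreasing subadditive function $f\gtrsim\log n$ is, up to constants, the speed of a finitely supported random walk. The generating set is fixed, and only its weights depend on $f$. The main tool is a Higman-type theorem which transfers lazy random walks from recursively presented semigroups to finitely presented ones. For groups, the transfer changes speed and entropy by a bounded additive error. We also determine the speed exponents of simple random walks on finitely presented semigroups. They are dense in $[0,1]$, which gives the semigroup analog of a conjecture of Amir and Vir\'ag.
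\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a group or a semigroup, and let $\mu$ be a finitely supported probability measure whose support generates $S$. The associated random walk is $R_n=X_1\cdots X_n$, where the $X_i$ are independent with law $\mu$. Its \textbf{speed function} is $\ell_\mu(n)=\E|R_n|$, where $|\cdot|$ is the word length with respect to the support of $\mu$, and its \textbf{speed exponent} is $\limsup_{n\to\infty}\log_n\ell_\mu(n)$. A problem attributed to Vershik asks which functions arise in this way. One constraint is always present: $\ell_\mu$ is subadditive.

For symmetric walks on infinite groups, Lee--Peres \cite{LP} proved a second constraint, $\ell_\mu(n)\gtrsim\sqrt n$. Erschler \cite{Erschler} obtained the exponents $1-2^{-k}$ from iterated wreath products, and Amir--Vir\'ag \cite{AV} obtained all exponents in $[\frac34,1)$. Brieussel--Zheng \cite{BZ} then realized every $f$ for which $f(n)/\sqrt n$ and $n/f(n)$ are nondecreasing. The problem was taken up for semigroups by Blachar--Greenfeld \cite{BG}, who showed that there the exponents fill $[0,1]$, and that an unbounded speed function can fall below any given divergent function infinitely often.

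In these realization theorems a new group or semigroup is built for each function, and the function is written into an infinite list of relations. What can be achieved with finitely many relations? Amir and Vir\'ag raised this question for groups, and conjectured that the exponents coming from finitely presented groups are dense in $[\frac12,1]$ (see \cite[Question 29]{AV} and the accompanying conjecture).\medskip

We answer the question for semigroups. There are only countably many finite presentations, so one might expect them to produce few speed functions. It turns out that one presentation is enough.

\begin{thmA}[{A universal semigroup}]
There exists a finitely presented semigroup $U$, with a finite generating set $B$, having the following property. For every nondecreasing subadditive function $f\gtrsim\log n$ there is a probability measure $\nu$ with support $B$ such that
$$\ell_\nu(n)\asymp f(n).$$
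\end{thmA}

Thus every exponent in $[0,1]$ occurs on one Cayley graph, by changing only the weights of the generators. So does the speed function, up to constants, of every symmetric finitely supported walk on every infinite finitely generated group. Indeed, such a function is $\gtrsim\sqrt n$, and by \cite[Lemma 4.1]{LP} it is equivalent to the nondecreasing subadditive function
$$\ell_\mu^*(n)=\max_{m\le n}\ell_\mu(m).$$
The measures in Theorem A belong to a one-parameter family. The function $f$ is stored in the digits of a real number determined by the parameter, and the semigroup reads these digits from the statistics of the random word.

Finite presentability comes from the following general result.

\begin{thmB}[{A Higman-type theorem for random walks}]
Let $S$ be a recursively presented semigroup, with a finite generating set $A\ni 1$. There exist a finitely presented semigroup $T$, a finite generating set $B$ of $T$, and an idempotent $e\in T$ with $eTe\cong S$, such that the following holds. For every probability measure $\mu$ with support $A$ there is a probability measure $\nu$ with support $B$, uniform if $\mu$ is uniform, for which:
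\begin{enumerate}
\item $eR^\nu_ne$ has the same law as $R^\mu_n$, for every $n$;
\item $\ell_\mu(n)\le\ell_\nu(n)\le\ell^*_\mu(n)+O(1)$;
\item if $S$ is a group, then $\ell_\nu(n)=\ell_\mu(n)+O(1)$ and $H(R^\nu_n)=H(R^\mu_n)+O(1)$, where $H$ is the Shannon entropy.
\end{enumerate}
\end{thmB}

Murskii \cite{Murskii} proved that recursively presented semigroups embed in finitely presented ones, and the embedding can be made undistorted \cite{Birget,TDavis,BO}. An embedding, however, says little about a random walk on the larger semigroup. The additional generators describe a Turing machine, and a random word in them is full of meaningless machine configurations, which contribute to its length. In our construction every word has a well-defined output in $S$, whether or not it describes a legitimate computation. A symmetry of the machine ensures that the output of a random word has exactly the desired law.

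For simple random walks there is no real parameter, and computability becomes an obstruction. We say that $f$ is \textbf{computable from above} if $f(n)=\inf_kq(n,k)$ for a computable function $q\colon\N^2\to\mathbb Q$. For nondecreasing functions $f\gtrsim\log n$, this is the only new obstruction.

\begin{thmC}[{Simple random walks}]
Let $f\gtrsim\log n$ be nondecreasing. Then $f$ is equivalent to the speed function of a simple random walk on a finitely presented semigroup if and only if $f$ is equivalent to a nondecreasing subadditive function which is computable from above.
\end{thmC}

\begin{corD}
Let $\alpha\in[0,1]$.
\begin{enumerate}
\item Some simple random walk on a finitely presented semigroup has speed exponent $\alpha$ if and only if $\alpha=\limsup_j\inf_kq(j,k)$ for a computable $q\colon\N^2\to\mathbb Q$.
\item Some simple random walk on a finitely presented semigroup has speed $n^{\alpha+o(1)}$ if and only if $\alpha=\sup_j\inf_kq(j,k)$ for a computable $q\colon\N^2\to\mathbb Q$.
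\end{enumerate}
In particular, every computable $\alpha\in[0,1]$ occurs in both senses.
\end{corD}

This is in the spirit of Meyerovitch's description of growth-type invariants of multidimensional shifts of finite type \cite{Meyerovitch}. Below $\log n$ we do not attempt a classification, but we prove a finitely presented version of the slow examples of \cite{BG} (\Pref{prop:slow}). Our semigroups are not cancellative, and we do not settle the conjecture of Amir and Vir\'ag for groups.\medskip

\noindent\emph{Structure of the paper.} \Sref{sec:prelim} contains preliminaries. We construct the semigroup $T$ in \Sref{sec:cons}, and prove Theorem B in \Sref{sec:speed}. \Sref{sec:universal} is devoted to Theorem A, and \Sref{sec:simple} to Theorem C and Corollary D. Slow speed functions are treated in \Sref{sec:slow}. The appendix supplies the automaton used in \Sref{sec:cons}.\medskip

\noindent\textit{Conventions.}
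All semigroups have an identity. A random walk is \textbf{simple} if $\mu$ is uniform on its support, and \textbf{lazy} if $\mu(1)>0$. The letter $f$ denotes a function $\N\to[1,\infty)$. The notation $f\lesssim g$ means that $f(n)\le Cg(n)$ for all large $n$, and $f,g$ are \textbf{equivalent}, written $f\asymp g$, if $f\lesssim g\lesssim f$. Constants may depend on the semigroup, the measure and $f$. For a word $w$, we write $|w|$ for its number of letters.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subadditive functions}

Call $f$ \textbf{regular} if $f(n)$ and $n/f(n)$ are nondecreasing. A regular function is subadditive, and satisfies $f(\ceil{cn})\asymp f(n)$ for each $c>0$.

\begin{lem}\label{lem:regular}
Every nondecreasing subadditive $f$ is equivalent to a regular function, which can be taken computable from above if $f$ is.
\end{lem}

\begin{proof}
Put $\tilde f(n)=n\min_{1\le m\le n}f(m)/m$. Then $1\le\tilde f\le f$, and $n/\tilde f(n)$ is nondecreasing. Also $\tilde f(n+1)\ge\min\{\tilde f(n),f(n+1)\}=\tilde f(n)$. Finally, for $m\le n$ we have $f(n)\le\ceil{n/m}f(m)\le2nf(m)/m$, so $f\le2\tilde f$.
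\end{proof}

\subsection{Presentations}

Let $A$ be a finite generating set of $S$, and let $\pi\colon A^*\to S$ be the natural map from the free semigroup. Then $S$ is \textbf{recursively presented} if the set of pairs $(u,v)$ with $\pi(u)=\pi(v)$ is recursively enumerable. Finitely presented semigroups have this property. In a recursively presented semigroup, $|\pi(u)|$ can be approximated from above by enumerating the words equal to $u$. Hence the speed function of a simple random walk on it is computable from above.

\subsection{Block semigroups}

The following device turns a semigroup with infinitely many weighted generators into a finitely generated one. It is a variant of the coding used by Olshanskii \cite{Olshanskii} and T.~Davis \cite{TDavis} to prescribe length functions.

\begin{cons}\label{cons:block}
Let $P$ be a semigroup, and let $\delta\colon\set{x,y}^*\to P$ be a map whose image generates $P$. For $s\in P$ put
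\[
\|s\|=\min\Big\{\sum_{k=1}^r(|v_k|+1)\ :\ r\ge0,\ s=\delta(v_1)\cdots\delta(v_r)\Big\}.
\]
A word in $\set{x,y,z}^*$ containing $z$ can be written uniquely as $vzv_1z\cdots v_rzv'$, with $r\ge0$ and $v,v',v_k\in\set{x,y}^*$. Associate with it the triple $(v,\delta(v_1)\cdots\delta(v_r),v')$. Let $S(P,\delta)$ be the quotient of $\set{x,y,z}^*$ in which words with the same triple are identified.
\end{cons}

This identification is a congruence. Indeed, triples multiply by
\[
(u,s,u')(v,s',v')=(u,\,s\,\delta(u'v)\,s',\,v'),
\]
and multiplication by a word without $z$ changes only an outer entry. The element $(v,s,v')$ has word length $|v|+|v'|+1+\|s\|$. We call $\delta$ \textbf{effective} if the valid equalities $\delta(v_1)\cdots\delta(v_r)=\delta(u_1)\cdots\delta(u_{r'})$ are recursively enumerable. In this case $S(P,\delta)$ is recursively presented.

Let $\mu$ have support $\set{1,x,y,z}$, with $\mu(z)\ge\frac14$. Delete the identity steps from $X_1,X_2,\dots$, and let $v_1,v_2,\dots$ be the \textbf{blocks}, namely the words between consecutive occurrences of $z$. They are i.i.d., and
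\[
\Pr(v_k=v)=\bar\mu(z)\,\bar\mu(x)^{i}\,\bar\mu(y)^{j}
\]
if $v$ has $i$ letters $x$ and $j$ letters $y$, where $\bar\mu=\mu(\,\cdot\mid\set{x,y,z})$. Let $N\le n$ be the number of blocks completed by time $n$, and put
\[
\xi_k=\delta(v_k),\qquad Z_n=\xi_1\cdots\xi_N.
\]

\begin{lem}\label{lem:blocks}
In this notation:
\begin{enumerate}
\item $\|Z_n\|\le n$, and $\ell_\mu(n)=\E\|Z_n\|+O(1)$;
\item $\Pr(N<n/8)$ decays exponentially, and $\E\max_{k\le n}|v_k|\lesssim\log n$;
\item $(v_1,\dots,v_N)$ and $(v_N,\dots,v_1)$ have the same law.
\end{enumerate}
\end{lem}

\begin{proof}
The initial and final parts of $X_1\cdots X_n$ which are free of $z$ have bounded expected length. Together with the length formula above, this gives (1). The number of occurrences of $z$ is binomial with mean at least $n/4$, and $|v_k|$ is geometric, which gives (2). For (3), note that reversing the order of the completed blocks, each with its identity steps, is a measure preserving involution of the sequences of $n$ steps.
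\end{proof}

\section{Construction}\label{sec:cons}

Fix $S$ and $A$ as in Theorem B. Let $\oo\in A$ be the letter representing the identity, and for $u\in A^*$ let $\bar u$ be the word obtained by deleting all letters $\oo$. Fix a Turing machine which halts on $(u,v)$ exactly when $\pi(u)=\pi(v)$. Let $\mathcal L$ be the set of pairs $(u,v)\in A^m\times A^m$, $m\ge1$, such that this machine halts on $(\bar u,\bar v)$ within $m$ steps. Then $\mathcal L$ is decidable in linear space, and each $(u,v)\in\mathcal L$ satisfies $\pi(u)=\pi(v)$. Conversely, if $\pi(u)=\pi(v)$, then padding $u$ and $v$ with $\oo$'s to a large common length gives a pair in $\mathcal L$.

\subsection{The automaton}

A \textbf{sweeping automaton} works on a tape of $m\ge1$ cells. Each cell holds a read-only symbol from $A\times A$, and a symbol from a finite work alphabet $\Gamma$. The input is therefore a pair $(u,v)\in A^m\times A^m$. The set $Q$ of states is finite, and each state is either left-moving or right-moving.

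In one step, the automaton reads its cell and learns whether there is a further cell in its direction. It then deterministically rewrites the work symbol and changes its state. If there is a further cell, it moves there and keeps its direction. Otherwise it stays in place and reverses its direction. Instead of reversing at the left end it may halt, accepting or rejecting, and it halts in no other way.

\begin{lem}\label{lem:automaton}
There exist a sweeping automaton, a left-moving state $q_0$ and a symbol $\gamma_0\in\Gamma$ such that:
\begin{enumerate}
\item the automaton halts from every configuration, that is, for any tape, any position and any state;
\item when started in state $q_0$ at the rightmost cell, with arbitrary work symbols, it accepts only if $(u,v)\in\mathcal L$;
\item when started in this way with all work symbols equal to $\gamma_0$, it accepts every $(u,v)\in\mathcal L$.
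\end{enumerate}
\end{lem}

The proof is routine, and is given in Appendix~\ref{appendix}.

\subsection{The presentation}

A generator of $T$ will be a cell together with a \textbf{role}, taken from the set
\[
\mathcal R=\set{\rL,\rR,\rN}\ \sqcup\ (Q\times\set{1,2})\ \sqcup\ \set{\rX,\rK}.
\]
Put $B=A\times A\times\Gamma\times\mathcal R$, and write $c^r$ for the letter with content $c=(a,a',\gamma)$ and role $r$. The \textbf{first track} of a word in $B^*$ is the word in $A^*$ formed by its first coordinates. Letters with role $\rN$, and words composed of such letters, are \textbf{neutral}. Letters whose role is not $\rL$, $\rR$ or $\rN$ are \textbf{heads}.

The \textbf{zone} of a head in a word consists of the head, the maximal run of $\rL$-letters immediately to its left, and the maximal run of $\rR$-letters immediately to its right. Distinct heads have disjoint zones. We regard each zone as a tape, on which its head acts as follows.
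\begin{itemize}
\item A head with role $(q,\sigma)$ behaves as the automaton in state $q$, and keeps its \textbf{orientation} $\sigma$. It reads the input symbol of a cell $(a,a',\gamma)$ as $(a,a')$ if $\sigma=1$, and as $(a',a)$ if $\sigma=2$. When the automaton halts, the head stays at the leftmost cell, and its role becomes $\rX$ upon acceptance and $\rK$ upon rejection.
\item A head with role $\rX$ is right-moving. It exchanges $a$ and $a'$ in its cell and moves one cell to the right. At the last cell it makes the exchange and becomes neutral.
\item A head with role $\rK$ does the same, without the exchanges.
\end{itemize}
By \Lref{lem:automaton}(1), every head becomes neutral after finitely many steps.

For a head $c^h$, let $c_1,h_1$ be the new content of its cell and its new role after one step, when there is a further cell in its direction. Let $c_2,h_2$ be the corresponding data when there is none.

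\begin{cons}\label{cons:T}
Let $T$ be the semigroup generated by $B$ subject to the following relations, in which $c,d$ range over all contents and $r$ ranges over roles.
\begin{itemize}
\item[(M)] For a right-moving head role $h$:
\[
c^hd^{\rR}=c_1^{\rL}d^{h_1},\qquad c^hd^r=c_2^{h_2}d^r\quad(r\ne\rR).
\]
For a left-moving head role $h$:
\[
d^{\rL}c^h=d^{h_1}c_1^{\rR},\qquad d^rc^h=d^rc_2^{h_2}\quad(r\ne\rL).
\]
\item[(S)] $c^{\rN}d^{\rN}=c^{(q_0,1)}d^{\rN}$.
\item[(C)] $c^{\rL}d^{\rN}=c^{\rN}d^{\rN}$, \ $c^{\rL}d^{\rR}=c^{\rN}d^{\rR}$, \ and \ $d^{\rN}c^{\rR}=d^{\rN}c^{\rN}$.
\item[(N)] $w=w'$, whenever $w,w'$ are neutral words, each of length $2$ or $3$, whose first tracks agree after deleting the letters $\oo$.
\end{itemize}
\end{cons}

The relations (M) move heads, (S) starts a computation, and (C) cleans up letters outside the zones. There are finitely many relations. Both sides of each have length at least $2$, so the letters of $B$ are distinct elements of $T$.

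\subsection{The value of a word}

Given $w\in B^*$, run each head on its zone until it becomes neutral. We do this even for zones which touch an end of $w$, where the relations (M) might not apply. Let $\out(w)\in A^{|w|}$ be the first track of the resulting word, and put
\[
\val(w)=\pi(\out(w))\in S.
\]
Since neutral letters lie in no zone,
\begin{equation}\label{eq:mult}
\out(ww')=\out(w)\out(w')\quad\text{if $w$ ends, or $w'$ begins, with a neutral letter.}
\end{equation}
In general $\val$ is not a homomorphism.

\begin{prop}\label{prop:sound}
Words which are equal in $T$ have the same value.
\end{prop}

\begin{proof}
Consider one application of a relation inside an arbitrary word.

A relation (M) performs one step in one zone. The zone keeps its set of positions, unless its head becomes neutral, in which case all of its letters are left outside the zones. Before and after the step, the first of these positions does not have role $\rR$, and the last does not have role $\rL$. Hence the other zones are unaffected, and $\out$ does not change.

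A relation (C) changes the role of a letter which lies in no zone, and it leaves all zones as they were. A relation (N) also leaves the zones as they were, and changes $\out$ only by inserting and deleting letters $\oo$.

A relation (S), read from left to right, creates one new zone and does not affect the others. The new zone consists of $c$ and the run of $\rL$-letters before it, none of which was in a zone. Its head is at the rightmost cell, with role $(q_0,1)$. Let $(u,v)$ be the input on this zone. If the automaton rejects, then $\out$ does not change. If it accepts, then the factor $u$ of $\out$ is replaced by $v$, and $\pi(u)=\pi(v)$ by \Lref{lem:automaton}(2).
\end{proof}

Thus $\val$ is defined on $T$. Since $|\out(w)|=|w|$, we have
\begin{equation}\label{eq:short}
|\val(g)|\le|g|\qquad\text{for all }g\in T.
\end{equation}
Call a word \textbf{closed} if it has length at least $2$, and begins and ends with neutral letters. Let $\nn=(\oo,\oo,\gamma_0)^{\rN}$.

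\begin{prop}\label{prop:complete}
Closed words with the same value are equal in $T$. In particular, a closed word $w$ is equal in $T$ to a word of length at most $|\val(w)|+2$.
\end{prop}

\begin{proof}
In a closed word every zone has a letter on each side. Therefore (M) allows us to run all heads until they become neutral. By (C) we can then make all $\rL$-letters neutral, from right to left, and afterwards all $\rR$-letters, from left to right. So every closed word is equal to a neutral one, and it suffices to consider neutral words of length at least $2$.

In such a word, (N) allows us to change the second and third coordinates of any letter, and to insert $\nn$ anywhere. Hence two such words are equal if their first tracks agree after deleting $\oo$'s.

Now let $w,w'$ be neutral words of length at least $2$ with $\val(w)=\val(w')$. Pad their first tracks to a pair $(u,v)\in\mathcal L$, of length $m$ say, and let $d_j=(u_j,v_j,\gamma_0)$. By the last paragraph, by the first relation in (C) applied from the left, and by (S),
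\[
w=\nn\,d_1^{\rN}\cdots d_m^{\rN}\,\nn=\nn\,d_1^{\rL}\cdots d_{m-1}^{\rL}d_m^{\rN}\,\nn=\nn\,d_1^{\rL}\cdots d_{m-1}^{\rL}d_m^{(q_0,1)}\,\nn
\]
in $T$. The automaton accepts, by \Lref{lem:automaton}(3). Running the head and cleaning up thus gives a neutral word with first track $\oo v\oo$, and this word is equal to $w'$.

For the last assertion, compare $w$ with $\nn w''\nn$, where $w''$ is a neutral word whose first track is a shortest word for $\val(w)$.
\end{proof}

Let $e=\nn\nn\in T$. By \eqref{eq:mult}, $\val(ege)=\val(g)$ for all $g\in T$, and $\val$ is multiplicative on $eTe$. It maps $eTe$ onto $S$, since any word in $A^*$ is the first track of a neutral word. By \Pref{prop:complete}, $e$ is an idempotent and $\val\colon eTe\to S$ is an isomorphism.

\section{Speed estimates}\label{sec:speed}

Let $\mu$ have support $A$. Define $\nu$ on $B=A\times A\times\Gamma\times\mathcal R$ by
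\[
\nu=\mu\otimes\mu\otimes(\text{uniform})\otimes(\text{uniform}).
\]
Its support is $B$, and it is uniform if $\mu$ is. Let $w$ be a random word with law $\nu^{\otimes n}$, so that $w$ represents $R_n^\nu$. The \textbf{shape} of $w$ is its sequence of roles, with the orientations omitted. The next proposition is the reason for introducing orientations.

\begin{prop}\label{prop:law}
Conditioned on the shape of $w$, the word $\out(w)$ has law $\mu^{\otimes n}$.
\end{prop}

\begin{proof}
Condition on the shape and on all work symbols. This determines the zones. The input symbols remain independent with law $\mu\otimes\mu$, and the orientations remain independent and uniform. Hence the outputs of the different zones, and of the letters outside the zones, are independent. It suffices to show that the output of a zone of length $m$ has law $\mu^{\otimes m}$.

If the head has role $\rX$ or $\rK$, then each output letter is the first or the second coordinate of its cell, and the shape determines which. The claim is clear in this case.

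Suppose that the head has role $(q,\sigma)$, and let $(u,v)$ be the input on the zone. The involution
\[
(u,v,\sigma)\longmapsto(v,u,3-\sigma)
\]
preserves the law of $(u,v,\sigma)$, and does not change what the automaton reads. It therefore preserves the event $\mathcal A$ that the automaton accepts. The output is $v$ on $\mathcal A$, and $u$ on its complement. So the probability that the output is a given word $u_0$ equals
\[
\Pr(\mathcal A,\,v=u_0)+\Pr(\mathcal A^c,\,u=u_0)=\Pr(\mathcal A,\,u=u_0)+\Pr(\mathcal A^c,\,u=u_0)=\mu^{\otimes m}(u_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
We identify $eTe$ with $S$ through $\val$. Then $eR^\nu_ne=\val(w)$, so (1) follows from \Pref{prop:law}. By \eqref{eq:short}, it implies that $\ell_\mu(n)\le\ell_\nu(n)$.

Write $w=w_-w_0w_+$, where $w_0$ runs from the first neutral letter to the last. If there are fewer than two neutral letters, take $w_-=w$ and let $w_0,w_+$ be empty. The lengths of these three words depend only on the shape. Let $M=|w_0|$. Each letter is neutral with probability $1/|\mathcal R|$, so
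\[
\E[n-M]\le2|\mathcal R|+1.
\]
By \eqref{eq:mult} and \Pref{prop:law}, given the shape, $\val(w_0)$ has the law of $R^\mu_M$. By \Pref{prop:complete},
\begin{equation}\label{eq:upper}
|R^\nu_n|\le(n-M)+|\val(w_0)|+2.
\end{equation}
Taking expectations gives $\ell_\nu(n)\le\E\,\ell_\mu(M)+O(1)\le\ell_\mu^*(n)+O(1)$, which proves (2).

Suppose that $S$ is a group. Then
\[
\val(w_0)=\val(w_-)^{-1}\val(w)\val(w_+)^{-1},
\]
so $|\val(w_0)|\le|\val(w)|+(n-M)\max_{a\in A}|a^{-1}|$. Now \eqref{eq:upper} gives $\ell_\nu(n)\le\ell_\mu(n)+O(1)$. The same identity and \Pref{prop:complete} show that $w_-$, $w_+$ and $\val(w)$ determine $R^\nu_n$. Words of bounded expected length over a finite alphabet have bounded entropy, so $H(R_n^\nu)\le H(R_n^\mu)+O(1)$. Finally, $H(R^\mu_n)\le H(R^\nu_n)$ by (1).
\end{proof}

\section{A universal semigroup}\label{sec:universal}

Theorem A reduces to the following statement.

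\begin{thm}\label{thm:universal}
There exist a semigroup $P$ and an effective map $\delta\colon\set{x,y}^*\to P$ such that, for every regular $f\gtrsim\log n$, some measure $\mu$ on $S(P,\delta)$ with support $\set{1,x,y,z}$ satisfies $\ell_\mu\asymp f$.
\end{thm}

\begin{proof}[Proof of Theorem A]
Apply Theorem B to $S(P,\delta)$ and $A=\set{1,x,y,z}$, and let $U=T$. Neither $T$ nor $B$ depends on the measure. Given $f$, we may assume by \Lref{lem:regular} that it is regular. If $\ell_\mu\asymp f$, then also $\ell_\mu^*\asymp f$, and so $\ell_\nu\asymp f$.
\end{proof}

Here is the idea of the proof of Theorem~\ref{thm:universal}. An element of $P$ records a few statistics of a sequence of bits, among them the frequency of $1$'s. It has a short code, which we pad to a length computed from the digits of this frequency. The difficulty is that a sequence with frequency $\theta$ can be assembled from pieces with other frequencies, whose codes may be much cheaper. To exclude this, we also record a quadratic statistic, which detects inhomogeneity at every scale.

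\subsection{The semigroup \texorpdfstring{$P$}{P}}

Let $\Lambda=\set{0,1,2,\dots}\times\set{0,1}$. The coordinates of a letter of $\Lambda$ are called its \textbf{height} and its \textbf{bit}. For $w\in\Lambda^*$, let $a(w)$ be its length, $b(w)$ the sum of its bits, and $h(w)$ its maximal height, with $h=0$ for the empty word. Put $W_i=2^{2^i}$.

For $1\le i\le h(w)$, cut $w$ immediately after each letter of height at least $i$:
\[
w=\pre_i(w)\,\sigma_1\cdots\sigma_r\,\suf_i(w),\qquad r\ge0.
\]
Here $\pre_i(w)$ ends with the first such letter, and $\suf_i(w)$ is the possibly empty word after the last one. We call $\sigma_1,\dots,\sigma_r$ the \textbf{$i$-segments} of $w$, and define
\[
V(w)=\sum_{i=1}^{h(w)}W_i\sum_{\sigma\text{ an $i$-segment}}\ceil{\frac{b(\sigma)^2}{a(\sigma)}}.
\]

\begin{cons}
The \textbf{record} of $w\in\Lambda^*$ is the list of nonnegative integers
\[
h,\ a,\ b,\ V,\quad\text{followed by}\quad a(\pre_i),\ b(\pre_i),\ a(\suf_i),\ b(\suf_i)\quad\text{for }1\le i\le h.
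\]
Let $P$ be the quotient of $\Lambda^*$ in which words with the same record are identified.
\end{cons}

To see that this is a congruence, note that the $i$-segments of $ww'$ are those of $w$, those of $w'$, and, if $i\le\min\set{h(w),h(w')}$, the word $\suf_i(w)\pre_i(w')$. Moreover, $\pre_i(ww')$ is $\pre_i(w)$ or $w\pre_i(w')$, according as $i\le h(w)$ or not, and similarly for $\suf_i$. So the records of $w$ and $w'$ computably determine that of $ww'$. Only finitely many words have given $a$ and $h$, so it is decidable whether a list is a record.

For $s\in P$ and $1\le i\le h(s)$, the total length and the total bit sum of the $i$-segments are
\[
a_i=a-a(\pre_i)-a(\suf_i),\qquad b_i=b-b(\pre_i)-b(\suf_i).
\]
For $\theta\in[0,1]$, define the \textbf{energy}
\[
\En_\theta(s)=V-\sum_{i=1}^hW_i\,(2\theta b_i-\theta^2a_i).
\]
This is a function on $P$. If $s$ is represented by a word $w$, then
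\[
\En_\theta(s)=\sum_{i=1}^h W_i\sum_{\sigma\text{ an $i$-segment of }w}\eta(\sigma),\qquad
\eta(\sigma)=\ceil{\frac{b(\sigma)^2}{a(\sigma)}}-2\theta b(\sigma)+\theta^2a(\sigma).
\]
Since $|b(\sigma)-\theta a(\sigma)|\le a(\sigma)$, we have
\begin{equation}\label{eq:eta}
\frac{(b(\sigma)-\theta a(\sigma))^2}{a(\sigma)}\le\eta(\sigma)\le|b(\sigma)-\theta a(\sigma)|+1.
\end{equation}
In particular $\eta\ge0$. The description of the segments of a product, and the Cauchy--Schwarz inequality, now give
\begin{equation}\label{eq:energy}
\En_\theta(ss')\ge\En_\theta(s)+\En_\theta(s'),\qquad
\En_\theta(s)\ge W_i\,a_i\Big(\frac{b_i}{a_i}-\theta\Big)^2\quad\text{if }a_i>0.
\end{equation}

\subsection{The map \texorpdfstring{$\delta$}{delta}}

Put $\kappa=1600$ and $\beta=2^{8\kappa}$. For a real number $r$ and $j\ge1$, let $d_j(r)=1$ if the fractional part of $4^{j-1}r$ lies in $[\frac13,\frac56)$, and $d_j(r)=0$ otherwise. For an integer $a\ge1$, let
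\[
F(r,a)=\beta^{\,d_1(r)+\cdots+d_j(r)},\qquad\text{where }j=\floor{\log_\beta a}.
\]

\begin{lem}\label{lem:digits}
For every regular $f$ there exists $\theta\in[\frac12,\frac23]$ such that $F(\theta,a)\asymp f(a)$, and
\begin{equation}\label{eq:stable}
F(r,a)=F(\theta,a)\qquad\text{whenever }|r-\theta|<\tfrac12a^{-1/(4\kappa)}.
\end{equation}
\end{lem}

\begin{proof}
Let $u_j=\floor{\log_\beta f(\beta^j)}$. By regularity, $u_j-u_{j-1}\in\set{0,1}$. Put $\epsilon_1=1$ and $\epsilon_j=u_j-u_{j-1}$ for $j\ge2$, and let $\theta=\sum_{j\ge1}2\epsilon_j4^{-j}$. The fractional part of $4^{j-1}\theta$ lies in $[0,\frac16]$ if $\epsilon_j=0$, and in $[\frac12,\frac23]$ if $\epsilon_j=1$. Hence $d_j(r)=\epsilon_j$ whenever $4^{j-1}|r-\theta|<\frac18$. As $4^j\le a^{1/(4\kappa)}$ for $j\le\log_\beta a$, this proves \eqref{eq:stable}. Also, for $j\ge1$ and $\beta^j\le a<\beta^{j+1}$, we have $F(\theta,a)=\beta^{1+u_j-u_1}\asymp f(a)$.
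\end{proof}

Call a level $1\le i\le h(s)$ \textbf{admissible} for $s\in P$ if $a_i\ge a/2$ and $a\le W_i^\kappa$. Define
\[
\price(s)=\min\big(\set{a}\cup\set{F(b_i/a_i,a): i\text{ is admissible for }s}\big).
\]

Next we encode the record of $s$ by a word $\enc(s)\in\set{x,y}^*$. First write $x^{2^h}y$. Then, for each of the remaining $3+4h$ entries $m$ of the record, write $x^ly$ followed by the $l$ binary digits of $m$ in the letters $x,y$, where $l=\ceil{\log_2(1+m)}$. This encoding is prefix-free, and
\begin{equation}\label{eq:enc}
2^h+\log_2(1+a)\le|\enc(s)|\le12\cdot2^h+2\sum_m\log_2(1+m),
\end{equation}
where the sum runs over those $3+4h$ entries.

\begin{cons}
Let $\code(s)=\enc(s)\,x^{\price(s)}$ for $s\in P$. Define $\delta\colon\set{x,y}^*\to P$ by
\[
\delta(\code(s))=s,\qquad\delta(x)=(0,0),\qquad\delta(y)=(0,1),
\]
and $\delta(v)=1$ for all other words $v$.
\end{cons}

Distinct elements have distinct codes, and codes have length at least $2$, so $\delta$ is well defined. It is onto. The record of $\delta(v)$ is computable from $v$, so $\delta$ is effective. By \eqref{eq:enc},
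\begin{equation}\label{eq:tails}
a(\delta(v))\le2^{|v|},\qquad2^{h(\delta(v))}\le\max\set{1,|v|}.
\end{equation}

\subsection{The measure}

Let $\eps=2^{-10}$. For $t\in[\frac14,\frac34]$, define
\[
\mu_t(1)=\frac12,\qquad\mu_t(z)=\frac{1-\eps}2,\qquad\mu_t(x)=\frac{\eps(1-t)}2,\qquad\mu_t(y)=\frac{\eps t}2.
\]
We use the notation of \Lref{lem:blocks}. A block has length at least $m$ with probability $\eps^m$. By \eqref{eq:tails}, it follows that $\E\,a(\xi_1)^4<\infty$.

Put $p_i=\Pr(h(\xi_1)\ge i)$. We claim that
\begin{equation}\label{eq:pi}
W_i^{-200}\le p_i\le W_i^{-10}\qquad(i\ge1).
\end{equation}
The upper bound follows from \eqref{eq:tails}. For the lower bound, the letter $(i,0)$ has price $1$, so by \eqref{eq:enc} its code has length at most $15\cdot2^i$. Since $\bar\mu_t(x),\bar\mu_t(y)\ge2^{-12}$, a block equals this code with probability at least $2^{-1-180\cdot2^i}$.

Consider the ratio $\Theta(t)=\E\,b(\xi_1)/\E\,a(\xi_1)$. Both expectations are uniformly convergent series of polynomials in $t$, so $\Theta$ is continuous. Blocks of length $1$ contribute $(1-\eps)\eps t$ to the numerator and $(1-\eps)\eps$ to the denominator. Longer blocks contribute at most $\sum_{m\ge2}(2\eps)^m\le5\eps^2$ to each. Hence $|\Theta(t)-t|\le0.01$, and $\Theta$ takes every value in $[\frac12,\frac23]$.

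From now on, fix a regular $f\gtrsim\log n$ and the number $\theta$ of \Lref{lem:digits}. Choose $t$ with $\Theta(t)=\theta$, and let $\mu=\mu_t$. The variables
\[
D_k=b(\xi_k)-\theta a(\xi_k)
\]
are i.i.d.\ with mean zero, and $|D_k|\le a(\xi_k)$. We call an index $k$ \textbf{$i$-high} if $h(\xi_k)\ge i$. When referring to segments of a product of the $\xi_k$, we fix a representative in $\Lambda^*$ for each element of $P$, and concatenate.

\subsection{The lower bound}

We first show that an element of small energy has no cheap factorization.

\begin{prop}\label{prop:deterministic}
For every $C>0$ there exists $c>0$ such that every $s\in P$ with $a(s)\ge1$ and $\En_\theta(s)\le Ca(s)$ satisfies $\|s\|\ge cf(a(s))$.
\end{prop}

\begin{proof}
Choose $a_0\ge2$ with $8Ca_0^{-1/(2\kappa)}\le\frac12$. Write $s=s_1\cdots s_r$, where $s_k=\delta(u_k)$ and $\sum_k(|u_k|+1)=\|s\|$. We divide the factors into three types.

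The first type consists of the factors with $a(s_k)<a_0$ or $\price(s_k)=a(s_k)$. Any factor with $a(s_k)\ge a_0$ has $u_k=\code(s_k)$, and thus $|u_k|\ge\price(s_k)$. So factors of the first type satisfy $a(s_k)\le a_0(|u_k|+1)$.

For each remaining factor, choose an admissible level $i$ at which its price is attained, and let $r_k=b_i(s_k)/a_i(s_k)$. The factor is of the second type if $|r_k-\theta|<\frac12a(s_k)^{-1/(4\kappa)}$. In this case $|u_k|\ge F(\theta,a(s_k))$, by \eqref{eq:stable}.

The function $m/f(m)$ is nondecreasing and at least $1/f(1)$, and $a(s_k)\le a(s)$. Therefore there is a constant $C'$, depending only on $a_0$ and $f$, such that all factors of the first two types satisfy
\[
a(s_k)\le C'\,\frac{a(s)}{f(a(s))}\,(|u_k|+1).
\]

For a factor of the third type, \eqref{eq:energy} and admissibility give
\[
\En_\theta(s_k)\ge a(s_k)^{1/\kappa}\cdot\frac{a(s_k)}2\cdot\frac{a(s_k)^{-1/(2\kappa)}}4\ge\frac18\,a_0^{1/(2\kappa)}a(s_k).
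\]
The energy is nonnegative and superadditive. Hence the values $a(s_k)$ of these factors sum to at most $8a_0^{-1/(2\kappa)}\En_\theta(s)\le a(s)/2$. Summing over the first two types, we obtain $a(s)/2\le C'a(s)\|s\|/f(a(s))$.
\end{proof}

\begin{prop}\label{prop:mean-energy}
We have $\E\,\En_\theta(\xi_1\cdots\xi_n)\lesssim n$.
\end{prop}

\begin{proof}
Fix $i\ge1$. For an index $k$, let $k'$ be the first $i$-high index after $k$. Each $i$-segment of $\xi_1\cdots\xi_n$ ends with a letter of some $\xi_k$ with $k$ being $i$-high. It consists of letters of such factors, together with at most one complete stretch $\xi_{k+1}\cdots\xi_{k'-1}$, where $k$ is $i$-high and $k'\le n$. A single letter contributes at most $1$ to $|b-\theta a|$, and the stretch contributes at most $|D_{k+1}+\cdots+D_{k'}|+a(\xi_{k'})$. By \eqref{eq:eta},
\[
\sum_{\sigma\text{ an $i$-segment}}\eta(\sigma)\le\sum_{k\le n}\ind{\set{k\text{ is $i$-high}}}\big(3a(\xi_k)+|D_{k+1}+\cdots+D_{k'}|\big).
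\]
The sum $D_{k+1}+\cdots+D_{k'}$ is independent of $\xi_k$. By Wald's second identity, its second moment is $\E[D_1^2]/p_i$. By the Cauchy--Schwarz inequality, each summand above therefore has expectation at most $4\,(p_i\,\E\,a(\xi_1)^2)^{1/2}$. Multiplying by $W_i$ and summing over $i$ proves the claim, since $\sum_iW_ip_i^{1/2}\le\sum_iW_i^{-4}<\infty$ by \eqref{eq:pi}.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\E\|Z_n\|\gtrsim f(n)$.
\end{prop}

\begin{proof}
Use \Lref{lem:blocks}(2), the law of large numbers, and \Pref{prop:mean-energy} with Markov's inequality. They give constants $c_1,C_1>0$ such that, for large $n$, with probability at least $\frac12$ we have
\[
N\ge n/8,\qquad a(\xi_1\cdots\xi_{\floor{n/8}})\ge c_1n,\qquad\En_\theta(\xi_1\cdots\xi_n)\le C_1n.
\]
On this event $a(Z_n)\ge c_1n$, and $\En_\theta(Z_n)\le C_1n\le(C_1/c_1)a(Z_n)$ by \eqref{eq:energy}. \Pref{prop:deterministic} and the regularity of $f$ give $\|Z_n\|\gtrsim f(n)$.
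\end{proof}

\subsection{The upper bound}

We represent $Z_n$ by its own code, so that
\begin{equation}\label{eq:own-code}
\|Z_n\|\le|\enc(Z_n)|+\price(Z_n)+1.
\end{equation}

\begin{prop}\label{prop:enc}
We have $\E|\enc(Z_n)|\lesssim\log n$.
\end{prop}

\begin{proof}
We bound the terms in \eqref{eq:enc}, all evaluated at $Z_n$. By \eqref{eq:tails} and \Lref{lem:blocks}(2), $\E\,2^h\lesssim\log n$. Since $b\le a\le\sum_{k\le n}a(\xi_k)$, Jensen's inequality bounds $\E\log_2(1+a)$ and $\E\log_2(1+b)$ by $O(\log n)$. The same bound holds for $\E\log_2(1+V)$, since $V\le hW_ha$.

Let $m_i$ be any one of the four entries at level $i$, and put $m_i=0$ if $i>h$. The entries of $\pre_i$ are at most the sum of the $a(\xi_k)$ up to and including the first $i$-high index. By Wald's identity, this sum has mean $\E\,a(\xi_1)/p_i$. The entries of $\suf_i$ are at most the sum of the $a(\xi_k)$ from the last $i$-high index $k\le N$ through $N$. By \Lref{lem:blocks}(3), they satisfy the same bound in expectation. Thus $\E\,m_i\le W_i^{200}\,\E\,a(\xi_1)$, by \eqref{eq:pi}. Now
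\[
\sum_{i\le h}\log_2(1+m_i)\le\sum_{i\le h}\Big(201\cdot2^i+\log_2\Big(1+\frac{m_i}{W_i^{201}}\Big)\Big)\le402\cdot2^h+2\sum_{i\ge1}\frac{m_i}{W_i^{201}},
\]
and the last sum has bounded expectation.
\end{proof}

\begin{prop}\label{prop:price}
Outside an event of probability $O(1/n)$, we have $\price(Z_n)\lesssim f(n)$.
\end{prop}

\begin{proof}
Let $n$ be large, and let $i$ be maximal with $W_i^{400}\le n$. Then $p_i\ge n^{-1/2}$ by \eqref{eq:pi}, and $W_i^\kappa=W_{i+1}^{800}>n^2$. Consider the event on which:
\begin{itemize}
\item[(a)] $N\ge n/8$;
\item[(b)] for all $m\le n$, both $\sum_{k\le m}D_k$ and $\sum_{k\le m}(a(\xi_k)-\E\,a(\xi_1))$ have absolute value at most $n^{3/4}$;
\item[(c)] there is an $i$-high index among the first $\ceil{n^{3/4}}$ indices in $\set{1,\dots,N}$, and also among the last $\ceil{n^{3/4}}$.
\end{itemize}
Condition (a) fails with exponentially small probability. The sums in (b) have fourth moments $O(n^2)$, so by Doob's inequality (b) fails with probability $O(n^2/n^3)$. By \Lref{lem:blocks}(3), the probability that (a) holds and (c) fails is at most $2(1-n^{-1/2})^{n^{3/4}}$.

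Suppose that (a)--(c) hold, and evaluate all quantities at $Z_n$. Then $a\asymp n$ and $a(\pre_i)+a(\suf_i)\lesssim n^{3/4}$. So the level $i$ is admissible. Moreover,
\[
|b_i-\theta a_i|\le|b-\theta a|+a(\pre_i)+a(\suf_i)\lesssim n^{3/4},
\]
and hence $|b_i/a_i-\theta|\lesssim n^{-1/4}$. For large $n$ this is less than $\frac12a^{-1/(4\kappa)}$. By \eqref{eq:stable}, $\price(Z_n)\le F(\theta,a)\lesssim f(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
On the exceptional event of \Pref{prop:price} we use the bound $\|Z_n\|\le n$, and elsewhere we use \eqref{eq:own-code}. With \Pref{prop:enc}, this gives $\E\|Z_n\|\lesssim\log n+f(n)\lesssim f(n)$. By \Pref{prop:lower} and \Lref{lem:blocks}(1), we conclude that $\ell_\mu\asymp f$.
\end{proof}

\section{Realization by simple random walks}\label{sec:simple}

We now write $f$ into the relations, rather than into the measure. As in \cite{BG}, long runs will erase short ones. Here the erasing runs and the erased runs use different letters, which allows us to control their lengths separately.

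\begin{prop}\label{prop:simple}
Let $f$ be regular and computable from above. Then some simple random walk on a finitely presented semigroup has speed $\asymp f(n)+\log n$.
\end{prop}

\begin{proof}
For $k\ge0$ and $j\ge1$, put
\[
\rho_k=3^{-k}f(3^k),\qquad c_j=(j+1)3^{-j}.
\]
The sequence $\rho_k$ is nonincreasing, $\rho_0\ge1>c_1$, and $\frac13\le c_{j+1}/c_j\le\frac12$.

Let $P$ be the set of pairs $(k,J)$, where $k\ge0$ and $J$ is a finite multiset of positive integers $j$ with $c_j\le\rho_k$. To multiply two pairs, take the maximum $k$ of their first entries and the sum of their multisets, and delete every $j$ with $c_j>\rho_k$. This is associative because $\rho_k$ is nonincreasing. Define
\[
\delta(x^k)=(k,\varnothing),\qquad\delta(y^j)=(0,\set j)\qquad(k,j\ge1),
\]
and $\delta(v)=1$ for all other words. Two products of such elements are equal exactly when they have the same maximum $k$, and $c_j>\rho_k$ for each $j$ for which the numbers of factors $\delta(y^j)$ differ. Since $f$ is computable from above, this condition is recursively enumerable, so $\delta$ is effective. Clearly
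\[
\|(k,J)\|=(k+1)\ind{\set{k>0}}+\sum_{j\in J}(j+1).
\]

Let $\mu$ be uniform on $\set{1,x,y,z}$, so that a block equals $v$ with probability $3^{-|v|-1}$. By Theorem B and \Lref{lem:blocks}, it suffices to prove that $\E\|Z_n\|\asymp f(n)+\log n$. Let $n_0=\floor{n/8}$, and let $K_m$ be the first entry of $\xi_1\cdots\xi_m$. Then
\begin{equation}\label{eq:K}
\Pr(K_m\le k)\le\exp(-m3^{-k-2}),\qquad\Pr(K_m>k)\le\tfrac12m3^{-k-1}.
\end{equation}

\emph{Upper bound.} The first inequality in \eqref{eq:K} gives $\E\,3^{-K_m}\lesssim1/m$. By regularity, $\rho_k\le\frac{f(n)}n(1+n3^{-k})$, and hence $\E\,\rho_{K_{n_0-1}}\lesssim f(n)/n$. Let $K^{(m)}$ be the first entry of the product of those $\xi_k$ with $k\le n_0$ and $k\ne m$. It is independent of $v_m$, and stochastically dominates $K_{n_0-1}$. If $N\ge n_0$, then
\[
\|Z_n\|\le1+K_n+\sum_{m\le n}\sum_{j\ge1}(j+1)\ind{\set{v_m=y^j}}\ind{\set{c_j\le\rho_{K^{(m)}}}}.
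\]
We have $(j+1)\Pr(v_m=y^j)=c_j/3$, and $\sum_{j:\,c_j\le\rho}c_j\le2\rho$ for every $\rho>0$. So the double sum has expectation at most $n\,\E\,\rho_{K_{n_0-1}}\lesssim f(n)$. Also $\E K_n\lesssim\log n$, and the event $N<n_0$ contributes $o(1)$.

\emph{Lower bound.} With probability tending to $1$ we have $N\ge n_0$ and $K_{n_0}\ge\frac12\log_3n$. Thus $\E\|Z_n\|\gtrsim\log n$.

Let $k=\ceil{\log_3n}$, so that $\Pr(K_n>k)\le\frac16$ and $\rho_k\ge f(n)/(3n)$. Let $j$ be minimal with $c_j\le\rho_k$. Then $c_j\ge\min\set{c_1,\rho_k/3}\gtrsim f(n)/n$. The number $Y$ of blocks equal to $y^j$ among the first $n_0$ is binomial with mean $\lambda=n_03^{-j-1}$, and
\[
(j+1)\lambda=n_0c_j/3\gtrsim f(n).
\]
If $\lambda\ge24$, then $\Pr(Y<\lambda/2)\le\frac16$ by Chebyshev's inequality. So for large $n$, with probability at least $\frac12$ we have $N\ge n_0$, $K_n\le k$ and $Y\ge\lambda/2$. On this event $\|Z_n\|\ge(j+1)Y\gtrsim f(n)$. If $\lambda<24$, then $f(n)\lesssim j+1$. But $c_j\gtrsim1/n$ implies $j\lesssim\log n$, so again $\E\|Z_n\|\gtrsim f(n)$.
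\end{proof}

\begin{proof}[Proof of Theorem C]
Sufficiency follows from \Lref{lem:regular} and \Pref{prop:simple}. Conversely, suppose that $\ell_\mu\asymp f$ for a simple random walk on a finitely presented semigroup. Then $1+\ell_\mu^*$ is nondecreasing, subadditive and computable from above. It is equivalent to $f$, because $f$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Corollary D]
For a simple random walk on a finitely presented semigroup, the sequence $\lambda_n=\log_n(1+\ell_\mu(n))$, $n\ge2$, is computable from above. If the speed exponent is $\alpha\ge0$, then $\alpha=\limsup_n\lambda_n$. If $\ell_\mu(n)=n^{\alpha+o(1)}$, then $\alpha=\sup_j\inf_{n\ge j}\lambda_n$, and the sequence of infima is again computable from above. This proves necessity in both parts.

For sufficiency, we are given a sequence $\alpha_j$, computable from above, with $\limsup_j\alpha_j=\alpha$. In part (2) we may assume that $\alpha_j\to\alpha$, after passing to running maxima. By truncating, we may also assume that $0\le\alpha_j\le1-1/j$. Put $n_j=2^{j^2}$, and define
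\[
\varphi_j(n)=n_j^{\alpha_j}\min\set{1,n/n_j},\qquad f(n)=\max\Big\{1,\ \sup_j\varphi_j(n)\Big\}.
\]
Since $\varphi_j(n)\le n2^{-j}$, only the indices $j\le n$ matter. Thus $f$ is computable from above, and it is clearly regular. We have
\[
\varphi_j(n)\le\min\set{n_j,n^{\alpha_j}},\qquad f(n_j)\ge n_j^{\alpha_j},
\]
so $\limsup_n\log_nf(n)=\alpha$. If $\alpha_j\to\alpha$, then $f(n)=n^{\alpha+o(1)}$, because $f$ is nondecreasing and $\log n_{j+1}/\log n_j\to1$. Now apply \Pref{prop:simple}.
\end{proof}

\section{Arbitrarily slow speed functions}\label{sec:slow}

For every $\omega(n)\to\infty$, \cite[Theorem B]{BG} provides a simple random walk whose speed tends to infinity, yet is at most $\omega(n)$ infinitely often. This cannot hold for all $\omega$ in the finitely presented setting, since countably many divergent functions always eventually exceed a common divergent one. It does hold for all computable $\omega$, and with a single example.

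\begin{prop}\label{prop:slow}
There is a simple random walk on a finitely presented semigroup whose speed $\ell(n)$ tends to infinity and has the following property. For every computable $\omega\colon\N\to\N$ tending to infinity, $\ell(n)\le\omega(n)$ for infinitely many $n$.
\end{prop}

\begin{proof}
By Post's construction of a hypersimple set (see \cite[Chapter V]{Soare}), there is an infinite set $P=\set{0=m_0<m_1<\cdots}$ whose complement is recursively enumerable, and such that no computable function bounds $j\mapsto m_j$. Regard $P$ as a semigroup under $\max$. Let $\delta(x^k)$ be the largest element of $P$ not exceeding $k$, and let $\delta(v)=0$ for all other words. For $k<k'$, we have $\delta(x^k)=\delta(x^{k'})$ exactly when $(k,k']\cap P=\varnothing$. Hence $\delta$ is effective. Also $\|m_j\|=m_j+1$ for $j\ge1$.

Apply Theorem B to the uniform measure on $\set{1,x,y,z}$, and let $\ell$ be the resulting speed function. Almost surely every word $x^k$ eventually occurs as a block, so $\ell(n)\to\infty$. Blocks completed by time $n$ are shorter than $n$. Therefore, for some integer $C$,
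\[
\ell(n)\le m_j+C\qquad\text{whenever }n\le m_{j+1}.
\]
Given $\omega$, let $g(m)$ be the least $n\ge m$ with $\omega(n)\ge m+C$. The function $g$ is computable and nondecreasing. If $m_{j+1}\le g(m_j)$ for all large $j$, then iterating $g$ gives a computable bound on $m_j$, which is impossible. So $g(m_j)<m_{j+1}$ for infinitely many $j$. For each such $j$, the integer $n=g(m_j)\ge m_j$ satisfies $\ell(n)\le m_j+C\le\omega(n)$.
\end{proof}

\appendix

\section{An automaton which always halts}\label{appendix}

Machines which halt from every configuration go back to M.~Davis \cite{MDavis}. On a tape of fixed length, they can be obtained by the standard device of adding a counter.

\begin{proof}[Proof of \Lref{lem:automaton}]
Since $\mathcal L$ is decidable in linear space, after enlarging the alphabet it is decided by a deterministic machine which uses only the $m$ input cells. We simulate this machine by a sweeping automaton, started in a left-moving state at the rightmost cell. In its first sweep, the automaton overwrites all work symbols with the initial configuration of the machine, storing the position and the state of the machine as a mark on the tape. Each later round trip performs one step of the machine. When the machine stops, the automaton carries the verdict to the left end and halts. Define all remaining transitions arbitrarily, subject to the sweeping rules.

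Let $Q'$ and $\Gamma'$ be the states and the work alphabet of this automaton. When started as above, it decides $\mathcal L$ regardless of the initial work symbols. Being deterministic, it repeats no configuration in such a run, and so it makes at most $|Q'||\Gamma'|^m$ leftward sweeps.

Put $D=|Q'||\Gamma'|+2$. Add to each cell a digit in $\set{0,\dots,D-1}$, and to the state a carry bit. The digits represent an integer in base $D$, with the least significant digit on the right. The carry is set to $1$ in the initial state $q_0$ and at each reversal at the right end, and during a leftward sweep it is added to the counter in the usual way. If the addition overflows at the left end, the automaton halts and rejects. Otherwise it behaves as before.

From any configuration, the automaton either halts or reverses at the right end within two sweeps. From then on each leftward sweep increases the counter by $1$, so it halts within $D^m$ further round trips. This proves (1). The counter can only cause rejection, which proves (2). Finally, let $\gamma_0$ be any work symbol with digit $0$. Since $D^m>|Q'||\Gamma'|^m$, a run started as in (3) never overflows, and this proves (3).
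\end{proof}

\begin{thebibliography}{99}

\bibitem{AV}
G.~Amir and B.~Vir\'ag, \emph{Speed exponents of random walks on groups}, Int. Math. Res. Not. IMRN (2017), no.~9, 2567--2598. Numbering as in arXiv:1203.6226.

\bibitem{BO}
Y.~Bahturin and A.~Olshanskii, \emph{Filtrations and distortion in infinite-dimensional algebras}, J. Algebra \textbf{327} (2011), 251--291.

\bibitem{Birget}
J.-C.~Birget, \emph{Time-complexity of the word problem for semigroups and the Higman embedding theorem}, Internat. J. Algebra Comput. \textbf{8} (1998), 235--294.

\bibitem{BG}
G.~Blachar and B.~Greenfeld, \emph{The speed of random walks on semigroups}, arXiv:2504.09633 (2025).

\bibitem{BZ}
J.~Brieussel and T.~Zheng, \emph{Speed of random walks, isoperimetry and compression of finitely generated groups}, Ann. of Math. (2) \textbf{193} (2021), 1--105.

\bibitem{MDavis}
M.~Davis, \emph{A note on universal Turing machines}, Automata Studies, Ann. of Math. Stud. 34, Princeton University Press, 1956, 167--175.

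\bibitem{TDavis}
T.~C.~Davis, \emph{Length functions for semigroup embeddings}, Algebra Discrete Math. \textbf{9} (2010), no.~1, 1--15.

\bibitem{Erschler}
A.~Erschler, \emph{On the asymptotics of drift}, J. Math. Sci. (N.Y.) \textbf{121} (2004), 2437--2440.

\bibitem{LP}
J.~R.~Lee and Y.~Peres, \emph{Harmonic maps on amenable graphs and a diffusive lower bound for random walks}, Ann. Probab. \textbf{41} (2013), 3392--3419.

\bibitem{Meyerovitch}
T.~Meyerovitch, \emph{Growth-type invariants for $\mathbb Z^d$ subshifts of finite type and arithmetical classes of real numbers}, Invent. Math. \textbf{184} (2011), 567--589.

\bibitem{Murskii}
V.~L.~Murskii, \emph{Isomorphic imbeddability of a semigroup with an enumerable set of defining relations into a finitely presented semigroup}, Math. Notes \textbf{1} (1967), 145--149.

\bibitem{Olshanskii}
A.~Yu.~Olshanskii, \emph{On subgroup distortion in finitely presented groups}, Sb. Math. \textbf{188} (1997), 1617--1664.

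\bibitem{Soare}
R.~I.~Soare, \emph{Recursively enumerable sets and degrees}, Springer, Berlin, 1987.

\end{thebibliography}

\end{document}
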